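\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exa}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\un}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\V}{\mathbb V}
\newcommand{\pro}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cS}{\mathcal S}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Th}{Th}
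\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\title{Virtual Localisation Formula\\ for Arbitrary Motivic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the virtual localization formula in the Borel--Moore homology of any motivic ring spectrum, for separated Deligne--Mumford stacks acted on by any smooth affine group with a normal torus. We need no orientation, no inversion of $\eta$, and no global embedding or resolution. For the normaliser of the torus in $SL_2$, it is enough to invert the Euler class of the standard representation and an explicit integer, which is optimal for every smooth scheme. We also determine the groups for which $\eta$-periodic theories survive the localization: the automorphism $-1$ of the character lattice has to come from the group and the Galois action.
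\end{abstract}

\tableofcontents

\section*{Introduction}

Torus localization replaces an integral over a moduli space by an integral over its fixed locus. For virtual fundamental classes in Chow groups, this is the formula of Graber and Pandharipande \cite{GP}. They assumed a global embedding in a smooth stack and a global resolution of the obstruction theory. These assumptions were weakened in \cite{CKL} and removed in \cite{AKLPR}, and a categorical version is proved in \cite{KR}. All these formulas concern split tori and oriented theories.

Quadratic invariants live in theories that are not oriented. If $\eta$ is invertible, Euler classes of line bundles vanish, and nothing survives localization for a split torus. Levine \cite{LeAB,LeV} overcame this for Witt sheaf cohomology by using the normaliser $N$ of the diagonal torus $T\subset SL_2$. D'Angelo \cite[Theorem 4.33]{DA} extended Levine's virtual formula to all $SL$-oriented $\eta$-periodic ring spectra. His theorem applies to a quasi-projective scheme with a strict $N$-action, embedded in a smooth $N$-scheme, with a globally resolved obstruction theory. It holds after inverting some non-zero integer and the Euler class $e$ of the standard representation. In another direction, Haution \cite{Ha} proved concentration theorems for linearly reductive groups acting on quasi-projective schemes, including non-oriented theories, with a localization formula in the smooth case.

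We show that the hypotheses on the spectrum can be dropped altogether, and we identify the integer.

\begin{ithm}[Theorem \ref{thm:N} and Proposition \ref{pr:sharp}]\label{ithm:N}
Let $X$ be a separated Deligne--Mumford stack with an $N$-action and an $N$-linearised perfect obstruction theory, and let $\iota:X^T\hookrightarrow X$ be the fixed locus. Let $M$ be the product of the primes $p$ such that $\mu_p\subset T$ fixes a point of $X\setminus X^T$ or a non-zero normal vector to $X^T$. For every motivic ring spectrum $\mr A$,
\[
[X]^\vir=\iota_*\left([X^T]^\vir\cap e(-N^\vir)\right)\quad\text{in}\quad \mr A[1/M]^\BM_N(X,T_X^\vir)[e^{-1}].
\]
If $X$ is a scheme, $M$ is the product of the primes $p$ for which the closed subschemes $X^{\mu_p}$ and $X^T$ differ. If $X$ is a smooth scheme, none of these primes can be omitted.
\end{ithm}

For instance, $\mr A$ may be the sphere spectrum, $\mr{MSL}$, $\mr{MSp}$, hermitian K-theory or Milnor--Witt motivic cohomology. The integer $M$ does not depend on the obstruction theory. The operator $e(-N^\vir)$ is defined intrinsically, and agrees with the usual $e(N_1)/e(N_0)$ when the virtual normal bundle has a resolution $[N_0\to N_1]$ (Proposition \ref{pr:euler}). For schemes there is also a formula with $X^{\mu_2}$ in place of $X^T$, in which the integer is odd.

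Theorem \ref{ithm:N} comes from a formula for arbitrary groups.

\begin{ithm}[Theorem \ref{thm:VLF}]\label{ithm:G}
Let $G$ be a smooth affine group with a normal torus $D$. Let $X$ be a separated Deligne--Mumford stack with a $G$-action and a $G$-linearised perfect obstruction theory. For every motivic ring spectrum $\mr A$, the identity
\[
[X]^\vir=\iota_*\left([X^D]^\vir\cap e(-N^\vir)\right)
\]
holds in $\mr A^\BM_G(X,T_X^\vir)$ after inverting the Euler classes of the representations $V$ of $G$ with $V^D=0$. If $X$ is an algebraic space, $D$ may be any normal subgroup of multiplicative type.
\end{ithm}

Haution observed that localizations of this kind annihilate $\eta$-periodic theories as soon as one of the representations has odd rank. This raises the question of which groups can play the role of $N$, and we answer it completely.

\begin{ithm}[Theorem \ref{thm:minus}]\label{ithm:minus}
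Let $D$ be a normal torus in $G$. Let $\Gamma$ be the group of automorphisms of its character lattice generated by $G(k^s)$ and $\mr{Gal}(k^s/k)$. If $-1\in\Gamma$, the localization of $\mr{KW}^\bullet(\mc BG)$ in Theorem \ref{ithm:G} is non-zero. If $-1\notin\Gamma$, the localization annihilates every $\eta$-periodic theory.
\end{ithm}

The proof of Theorem \ref{ithm:G} differs from the earlier ones, which use Vistoli's lemma or the functoriality of virtual pullbacks. The deformation space to the intrinsic normal cone of $X^D$ is an affine blow-up of that of $X$. This map is not proper, but its part at infinity is killed by an Euler class, so it has a pushforward after localization. The formula then expresses the compatibility of this pushforward with boundary maps. To deduce Theorem \ref{ithm:N}, we replace the power series computation of \cite[Lemma 4.10]{DA} by a degree computation in the sphere spectrum.

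\section*{Notations and Conventions}

\begin{enumerate}
\item The base field $k$ has characteristic different from $2$, with separable closure $k^s$, and $G$ is a smooth affine $k$-group. Stacks are algebraic, quasi-separated and of finite type over $k$.
\item A \emph{$G$-stack} $P$ is a stack with a $G$-action. Morphisms, substacks and sheaves on $G$-stacks are equivariant. The \emph{stabiliser} $G_x$ of a geometric point $x$ is the scheme-theoretic image of $\Aut_{[P/G]}(x)$ in $G$. A subgroup \emph{fixes} $x$ if it is contained in $G_x$.
\item For a coherent sheaf $\mc F$ we put $\V(\mc F)=\Spec\Sym\mc F$ and $\pro(\mc F)=\Proj\Sym\mc F$. The complement of the zero section in a cone $V$ is $V^\circ$. Representations are finite dimensional, and are viewed as vector bundles on every $G$-stack.
\item For $m\ge1$, $\rho_m$ is the representation of $N$ induced from the character $t\mapsto t^m$ of $T$. Thus $\rho_1$ is the standard representation.
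\item Integers are inverted in the coefficient spectrum, before equivariant groups are formed. We read \cite{DA} in the same way. The proof of \cite[Lemma 4.10]{DA} inverts power series such as $3+x$, which is a unit in $\Z[1/3][[x]]$ but not in $\Z[[x]][1/3x]$.
\end{enumerate}

\section{Preliminaries}

\subsection{Borel--Moore Homology of Algebraic Stacks}

We use the Borel-type category $\SH$ of algebraic stacks with its six operations \cite[Theorem 4.26]{CD}, recalled in \cite[Theorem 1.2]{DA}, and we write $\SH_G(P)=\SH([P/G])$. The operations satisfy base change, the projection formulas and localization. Pullback to a torsor under a vector bundle is fully faithful. For $g$ smooth, not necessarily representable, $g^*$ has a left adjoint $g_\#$, and $g^!\simeq\Th(T_g)\otimes g^*$, where $T_g$ is the tangent complex. For $f$ representable and separated, the diagonal gives a transformation
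\[
\nu_f:f_!\longrightarrow f_*,
\]
compatible with composition and smooth base change, and invertible if $f$ is proper.

An object of $\SH_G(P)$ is zero if its pullback to every field-valued point of $[P/G]$ is zero. This follows from \cite[Proposition B.3]{BHoy}, applied to an atlas with Nisnevich-local sections. Over a field $K$ we have $\End(\un)=\mr{GW}(K)$ \cite{Mo}.

For a vector bundle $V$, the zero section defines the \emph{Euler map} $a_V:\un\to\Th(V)$. Its fibre is $q_\#\un$, where $q:V^\circ\to P$ is the projection. Hence $a_V=0$ if $V$ has a nowhere vanishing section. Euler maps are multiplicative in direct sums, and also in exact sequences, as one sees on the torsor of splittings.

Let $\mr A\in\SH(k)$. We put $\omega_P=p^!\mr A$, where $p:[P/G]\to\mc BG$ is the structure map and $\mr A$ also denotes the pullback to $\mc BG$. A \emph{twist} is an invertible object $\xi\in\SH_G(P)$, and
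\[
\mr A^\BM_G(P,\xi):=[\xi,\omega_P].
\]
Shifts are included in the twist. We write twists additively, so that $\xi+V$ means $\xi\otimes\Th(V)$, and we omit their pullbacks from the notation. As in \cite{DJK}, these groups have pushforwards for closed immersions, boundary maps, smooth pullbacks $g^!$ from twist $\xi$ to twist $\xi+T_g$, and operators $\cap\,e(V)$ from twist $\xi$ to twist $\xi-V$, induced by $a_V$. If $\pi:V\to P$ has zero section $z$, then
\begin{equation}\label{eq:zero}
z_*\beta=\pi^!(\beta\cap e(V)).
\end{equation}

\subsection{Fixed Loci}

\begin{setting}\label{setting}
Let $D\subset G$ be a normal subgroup of multiplicative type, and $X$ a separated Deligne--Mumford $G$-stack. Assume that $D$ is a torus or that $X$ is an algebraic space. Let $\iota:Z=X^D\hookrightarrow X$ be the fixed locus and $\mc I$ its ideal.
\end{setting}

For a stack, $X^D$ is the fixed stack used in virtual localization, that is, the homotopy fixed locus of a sufficiently divisible isogeny $D'\to D$; see \cite[\S5]{AHR} and \cite[Appendix A]{AKLPR}. For an algebraic space it is the usual fixed locus, and we take $D'=D$. On equivariant \'etale affine charts it is defined by the functions of non-zero weight. We use the following standard properties.
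\begin{itemize}
\item $Z$ is closed, and its geometric points are those fixed by $D$.
\item $D'$ acts trivially on $Z$, so equivariant complexes on $Z$ split functorially into fixed and moving parts, $\mc F=\mc F^{\mf f}\oplus\mc F^{\mf m}$. The cotangent complex $\LL_Z$ is fixed, and $\mc I/\mc I^2$ is moving.
\end{itemize}
These constructions are canonical, so they descend from $k^s$ to $k$ and are $G$-equivariant.

A \emph{perfect obstruction theory} on $X$ is an equivariant map $\mc E\to\LL_X$ whose cone lies in degrees $\le-2$, with $\mc E$ perfect of amplitude $[-1,0]$. We write $\mc E^{\mf f}$ and $\mc E^{\mf m}$ for the two parts of $\iota^*\mc E$. The duals of $\mc E$, $\mc E^{\mf f}$, $\mc E^{\mf m}$ are denoted by $T^\vir_X$, $T_Z^\vir$, $N^\vir$.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item If $\mc F$ is a moving coherent sheaf on $Z$, then $D$ fixes no point of $\V(\mc F)^\circ$.
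\item The map $\mc E^{\mf f}\to\LL_Z$ is a perfect obstruction theory (cf. \cite[Proposition 1]{GP}), and $h^0(\mc E^{\mf m})$ is a quotient of $\mc I/\mc I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for algebraic spaces. If $D$ is a torus, the automorphism group of a geometric point $z$ of $[Z/D]$ is an extension of $D$ by a finite group, and its reduced identity component is the image of $D'$. A subgroup that surjects onto $D$ contains this component. So a vector over $z$ fixed by $D$ is $D'$-invariant, hence zero.

(2) The cone of $\iota^*\mc E\to\iota^*\LL_X$ lies in degrees $\le-2$. The cone of $\iota^*\LL_X\to\LL_Z$ lies in degrees $\le-1$ and has $h^{-1}=\mc I/\mc I^2$. Taking fixed parts gives the first claim. The second follows from the exact sequence $\mc I/\mc I^2\to\iota^*\Omega_X\to\Omega_Z\to0$.
\end{proof}

\subsection{Virtual Fundamental Classes}

Let $\mc M_X\to\A^1=\Spec k[t]$ be the deformation to the intrinsic normal cone \cite{Kr,KKP,HKR}. It is a $G$-stack, flat over $\A^1$, whose fibre at $0$ is the intrinsic normal cone $\mf C_X$ of \cite{BF}. The complement of that fibre is $\Gm$, with trivial action. If $S$ is flat over $\A^1$, with fibre $S_0$ at $0$, then $\A^1$-morphisms $S\to\mc M_X$ are the same as morphisms $S_0\to X$. Concretely, if $X\subset\A^n$ has ideal $\mf a$, then
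\[
\mc M_X=\left[\Spec k[x_1,\dots,x_n,t,\mf a/t]\,/\,\mathbb G_a^n\right],\qquad v\cdot x=x+tv,
\]
and in general $\mc M_X$ is covered by \'etale charts of this form.

Let $\mr A$ be a ring spectrum. The coordinate $t$ defines a class $\{t\}\in\mr A^\BM_G(\Gm,\un[1])$, normalised to have boundary $1$ in $\A^1$. Its boundary in $\mc M_X$ is the class of the intrinsic normal cone,
\[
[\mf C_X]:=\partial\{t\}\in\mr A^\BM_G(\mf C_X,0).
\]
A perfect obstruction theory gives a closed immersion $c_X:\mf C_X\hookrightarrow\mf E$. Here $\pi:\mf E\to X$ is the vector bundle stack whose $S$-points are the maps $\mc E_S\to\mc O_S[1]$. Locally $\mf E=[E_1/E_0]$, and both $E_1\to\mf E$ and $E_1\to X$ are torsors under vector bundles. Hence $\pi^*$ is fully faithful and $\pi^!$ is bijective on Borel--Moore homology.

\begin{defn}[cf. \cite{BF,LeI,Kh}]\label{def:vir}
The virtual fundamental class $[X]^\vir\in\mr A^\BM_G(X,T^\vir_X)$ is defined by $\pi^![X]^\vir=c_{X*}[\mf C_X]$.
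\end{defn}

\begin{rmk}\label{rmk:compare}
Suppose, as in \cite{DA}, that $X$ is closed in a smooth scheme $Y$ and that $T_X^\vir=[E_0\to E_1]$. The usual deformation space of $X\subset Y$ is smooth over $\mc M_X$. Its relative tangent bundle is $tT_Y$, which we identify with $T_Y$ by dividing by $-t$. Over $\Gm$, the scalar $-t$ acts on $\Th(T_Y)$ as $1+\{-t\}h$ for some class $h$ on $Y$, and $\{t\}\{-t\}=0$. Therefore $[\mf C_X]$ pulls back to the specialisation of $[Y]$ to the normal cone $C_{X/Y}$. Pulling Definition \ref{def:vir} back along $E_1\to\mf E$ gives the description used in \cite{DA}: the virtual class is the intersection of $(C_{X/Y}\times_XE_0)/T_Y$ with the zero section of $E_1$.

Other sign conventions in these identifications change the class by the action of $-1$ on the Thom spaces of $T_Y$ or $E_i$. This does not affect the formula of \cite{DA}, because $-1$ acts trivially on $\Th(V)$ once $a_V$ is inverted.
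\end{rmk}

\section{Localised Theories}

Fix a non-empty set $\cS$ of representations of $G$, closed under direct sums. The main example is the set $\cS_D$ of all $V$ with $V^D=0$.

\subsection{Negligible Objects}

The following notion is modelled on nilpotence in equivariant topology \cite{MNN}. This subsection adapts the concentration arguments of \cite{AKLPR2,Ha,KR}.

\begin{defn}
An object $F\in\SH_G(P)$ is \emph{negligible} (for $\cS$) if $a_V\otimes F=0$ for some $V\in\cS$. The $G$-stack $P$ is \emph{negligible} if $\un_P$ is. We put
\[
[\xi,F]_\cS:=\colim_{V}\,[\xi,\Th(V)\otimes F],\qquad \mr A^\BM_G(P,\xi)_\cS:=[\xi,\omega_P]_\cS.
\]
The colimit runs over the finite subsets of $\cS\times\mathbb N$, with $V$ the corresponding direct sum, and the transition maps are Euler maps. If $G=N$ and $\cS$ consists of the multiples of $\rho_1$, we write $\mr A^\BM_N(P,\xi)[e^{-1}]$.
\end{defn}

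For $SL$-oriented $\mr A$, Thom isomorphisms identify this with the usual localization at Euler classes. If $P$ is negligible, so is every object on $P$ and every $G$-stack mapping to $P$.

\begin{lemma}\label{lem:negl}
\begin{enumerate}
\item Negligible objects form a thick tensor ideal, preserved by $f^*,f_*,f_!,f^!$ and $f_\#$. An object is negligible if its restrictions to a closed substack and to its complement are.
\item The cone of $a_V$ is negligible if $V^\circ$ is, in particular if $V\in\cS$.
\item Let $\lambda\in\End(\un_P)$ satisfy $a_V\lambda=0$ for some $V\in\cS$. If $F\otimes\cone(\lambda)$ is negligible, so is $F$.
\item A map with negligible cone induces a bijection on $[\xi,-]_\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_V\otimes F$ factors through an object killed by $a_W$, then $a_{V\oplus W}\otimes F=0$. This gives (3) and closure under extensions. Closure under retracts and tensor products is clear. The five functors commute with tensoring by invertible objects from $\mc BG$, naturally in those objects, so they preserve negligibility. The localization triangle finishes (1). For (2), the fibre of $a_V$ is $q_\#\un$, and $V$ has a nowhere vanishing section on $V^\circ$. For (4), the functor $[\xi,-]_\cS$ is homological and vanishes on negligible objects.
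\end{proof}

\begin{pr}\label{pr:conc}
Let $U$ be a Deligne--Mumford $G$-stack. Suppose that for every geometric point $x$, some $V\in\cS$ has the trivial representation of $G_x$ as a subquotient. Then $U$ is negligible. The hypothesis holds for $\cS=\cS_D$ if $D$ is a normal subgroup of multiplicative type that fixes no point of $U$.
\end{pr}

\begin{proof}
We may assume $U$ reduced. By noetherian induction and Lemma \ref{lem:negl}(1), it is enough to find a non-empty negligible open substack. Let $\mc G$ be the residual gerbe at a generic point of $[U/G]$. By hypothesis, some $V\in\cS$ has $\mc O$ as a subquotient after a finite extension of the residue field of $\mc G$, say of degree $d$. Pushing forward, $\mc O^d$ is a subquotient of $V^d$ on $\mc G$. Coherent sheaves on $\mc G$ have finite length and $\mc O$ is simple, so $\mc O$ is a subquotient of $V$ by the Jordan--H\"older theorem. This spreads out to a filtration of $V$ by subbundles, with a graded piece $\mc O$, on an open substack. There $a_V=0$.

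For the last claim, let $H\subset G_K$ be a closed subgroup not containing $D_K$, with $K$ algebraically closed, and put $H'=HD_K$. Split the right regular representation into fixed and moving parts for $D$:
\[
K[H']=K[H'/D_K]\oplus K[H']^{\mf m}.
\]
The $H$-invariants of the first summand are the constants. The $H$-invariants of $K[H']$ are the functions on $H'/H\simeq D_K/(D_K\cap H)$, which is a non-trivial affine group scheme. So $K[H']^{\mf m}$ contains a non-zero $H$-invariant vector. Restriction $k[G]^{\mf m}\otimes K\to K[H']^{\mf m}$ is surjective, so this vector lies in the image of $V_K$ for some finite dimensional subrepresentation $V\subset k[G]^{\mf m}$.
\end{proof}

\subsection{Pushforward Along Affine Morphisms}

\begin{defn}
An affine morphism $f:P\to R$ of $G$-stacks is \emph{$\cS$-proper} if the cone of $\nu_f:f_!F\to f_*F$ is negligible for every $F$. In that case the maps $f_*\omega_P\xleftarrow{\nu_f}f_!f^!\omega_R\to\omega_R$ define a pushforward
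\[
f_*:\mr A^\BM_G(P,\xi)_\cS\longrightarrow\mr A^\BM_G(R,\xi)_\cS.
\]
\end{defn}

Closed immersions are $\cS$-proper, with their usual pushforward. By Lemma \ref{lem:negl}(1) and the compatibilities of $\nu$, a composite of $\cS$-proper maps is $\cS$-proper and $(gf)_*=g_*f_*$. For the same reason $f_*$ commutes with smooth pullback, provided the base change of $f$ is $\cS$-proper.

\begin{lemma}\label{lem:boundary}
Let $f:P\to R$ be $\cS$-proper, and an isomorphism over the complement $U$ of a closed substack $R_0$. Then its base change $f_0:P_0\to R_0$ is $\cS$-proper. The boundary maps from the homology of $U$ to that of $R_0$ and of $P_0$ satisfy $\partial_R=f_{0*}\partial_P$ after localization.
\end{lemma}

\begin{proof}
Let $i,j$ be the inclusions of $R_0,U$ in $R$, and $i',j'$ those of $P_0,U$ in $P$. The cone of $\nu_f$ on $i'_*F$ is $i_*$ of the cone of $\nu_{f_0}$ on $F$, which gives the first claim. Consider the triangles
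\[
\Delta_P:\ i'_*\omega_{P_0}\to\omega_P\to j'_*\omega_U,\qquad \Delta_R:\ i_*\omega_{R_0}\to\omega_R\to j_*\omega_U.
\]
We have a map of triangles $\nu_f:f_!\Delta_P\to f_*\Delta_P$. The counits on the first two terms extend to a map of triangles $f_!\Delta_P\to\Delta_R$. On the third terms, both give maps $f_!j'_*\omega_U\to f_*j'_*\omega_U=j_*\omega_U$ that restrict to the identity on $U$. They agree by adjunction, and the second claim follows.
\end{proof}

The next criterion takes the place of global embeddings and resolutions.

\begin{pr}\label{pr:proper}
Let $\mc F$ be a coherent sheaf on a $G$-stack $R$, let $s$ be an invariant section of $\mc F$, and put $\mc Q=\mc F/\mc Os$. Assume that $\V(\mc Q)^\circ$ is negligible. If $P$ is a closed substack of $\Spec\big(\Sym\mc F/(s-1)\big)$, then $f:P\to R$ is $\cS$-proper, and so is each of its base changes.
\end{pr}

\begin{proof}
The hypotheses are stable under base change, and we may assume $P=\Spec(\Sym\mc F/(s-1))$. Let $p:\pro(\mc F)\to R$ be the projection and $L$ the line bundle with sheaf of sections $\mc O(1)$. Then $P$ is the open substack $j:P\hookrightarrow\pro(\mc F)$ on which the section $s$ of $L$ does not vanish. Its complement is $i:\pro(\mc Q)\hookrightarrow\pro(\mc F)$. Since $p$ is proper, the cone of $f_!F\to f_*F$ is $p_*i_*F'$, where $F'=i^*j_*F$.

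We have $j^*a_L=0$. Hence $a_L\otimes j_*F=j_*(j^*a_L\otimes F)=0$, and so $a_L\otimes F'=0$. Thus $F'$ is a retract of the fibre of $a_L\otimes F'$. This fibre is $q_\#q^*F'$, where $q$ is the projection of $L^\circ|_{\pro(\mc Q)}$. But $L^\circ|_{\pro(\mc Q)}\simeq\V(\mc Q)^\circ$ is negligible. So $F'$ and $p_*i_*F'$ are negligible.
\end{proof}

\section{Euler Classes on Classifying Stacks}

We will use two elementary facts about a field $K$. If $d_1,\dots,d_r\in\mr{GW}(K)$, then $\bigotimes_i\cone(d_i)$ is killed by a power of the ideal they generate. Every prime ideal of $\mr{GW}(K)$ contains the kernel of the rank or the kernel of the signature at some ordering; for $W(K)[1/2]$ only signatures occur \cite[Chapter VIII]{Lam}.

Part (1) of the next lemma is well known, see \cite[Lemma 4.3]{LeBG} and \cite{An20,HaOdd}.

\begin{lemma}\label{lem:odd}
\begin{enumerate}
\item If $L$ is a line bundle and $F$ is $\eta$-periodic, then $a_L\otimes F=0$.
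\item Let $p:\mc B\to\mc BG$ be finite \'etale, let $W$ be a vector bundle of odd rank on $\mc B$, and put $V=p_*W$. There is $\lambda\in\End(\un_{\mc BG})$ with $a_V\lambda=0$, whose signature at a point $x$ of $\mc BG$ with values in a real closed field is twice the number of rational points of $p^{-1}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After taking the product with $\Gm$, the scalar $t$ acts on the invertible object $\Th(L)$ as $1+\{t\}h$, for a unique cohomotopy class $h$ of bidegree $(-1,-1)$. The action fixes the zero section, so $ha_L=0$. At a field-valued point $h=\eta$, because $\langle t\rangle=1+\eta[t]$. So $h$ acts invertibly on $F$.

(2) Let $\theta\in\End(\un_{\mc B})$ be the action of $-1$ on $\Th(W)$. Then $a_W(1-\theta)=0$. Let $\lambda$ be the transfer of $1-\theta$, that is, the composite
\[
\un\to p_*\un\xrightarrow{1-\theta}p_*\un\simeq p_!p^!\un\to\un.
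\]
As $W$ is a summand of $p^*V$, the projection formula gives $a_V\lambda=0$. At a field-valued point $\theta=\langle-1\rangle$. So $1-\theta$ has signature $2$ at each rational point of $p^{-1}(x)$. It vanishes at the other points, whose residue fields are algebraically closed.
\end{proof}

\subsection{Euler Classes on $\mc BN$}

\begin{lemma}[Key Lemma]\label{lem:key}
For every $m\ge1$, the object $\cone(a_{\rho_m})[1/m]$ of $\SH(\mc BN)$ is killed by a power of $a_{\rho_1}$. Consequently, if $m$ is invertible in $\mr A$, then $\cap\,e(\rho_m)$ is bijective on the groups $\mr A^\BM_N(P,\xi)[e^{-1}]$.
\end{lemma}

\begin{proof}
Here $\cS$ consists of the multiples of $\rho_1$. Let $p:\mc BT\to\mc BN$ be the double cover and $L$ the line bundle of weight one, so that $\rho_m=p_*L^{\otimes m}$. The Weil restriction of the $m$-th power map is the map $\rho_1\to\rho_m$, $(x,y)\mapsto(x^m,y^m)$. It sends $\rho_1^\circ$ to $\rho_m^\circ$, so it induces
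\[
\phi:\Th(\rho_1)\to\Th(\rho_m)\qquad\text{with}\qquad a_{\rho_m}=\phi\circ a_{\rho_1}.
\]
By Lemma \ref{lem:negl}(2), it is enough to show that $\cone(\phi)[1/m]$ is negligible. Lemma \ref{lem:odd}(2) for $W=L$ gives $\lambda$ with $a_{\rho_1}\lambda=0$. By Lemma \ref{lem:negl}(3), it is enough to show that
\begin{equation}\label{eq:key}
\cone(\phi)[1/m]\otimes\cone(\lambda)=0.
\end{equation}

We check this at a point $\Spec K\to\mc BN$. There $p$ is the spectrum of a quadratic \'etale algebra $K'$, and $\phi$ is the degree $d\in\mr{GW}(K)$ of the $m$-th power map of $K'$, viewed as an affine plane over $K$. If $K'=K\times K$, then $d=m_\epsilon^2$, where $m_\epsilon=\sum_{i=0}^{m-1}\langle(-1)^i\rangle$. In particular $d$ always has rank $m^2$. At an ordering of $K$ there are three cases.
\begin{itemize}
\item $K'$ does not split over the real closure. The map is then a base change of $z\mapsto z^m$ on $\mathbb Q(i)$. By real realization, $d$ has signature $\pm m$.
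\item $K'$ splits over the real closure and $m$ is odd. Then $d$ has signature $\pm1$.
\item $K'$ splits over the real closure and $m$ is even. Then $\lambda$ has signature $4$.
\end{itemize}
In each case we have found a unit of $\Z[1/m]$. So $d$ and $\lambda$ generate the unit ideal of $\mr{GW}(K)[1/m]$, which proves \eqref{eq:key}. The last claim follows from Lemma \ref{lem:negl}(4), since $m$ acts invertibly on $\omega_P$.
\end{proof}

Power maps between representation spheres are a classical tool in equivariant topology. In Witt sheaf cohomology, the lemma reflects Levine's computation of $e(\rho_m)$ \cite[Theorem 7.1]{LeBG}.

\subsection{$\eta$-Periodic Theories on $\mc BG$}

Let $D\ne1$ be a normal torus in $G$, with character lattice $\Lambda$ over $k^s$. Let $\Gamma\subset\Aut(\Lambda)$ be the finite group generated by $G(k^s)$ and $\mr{Gal}(k^s/k)$. We take $\cS=\cS_D$ and write $\un_\eta=\un[\eta^{-1}]$.

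\begin{thm}\label{thm:minus}
\begin{enumerate}
\item If $-1\in\Gamma$, the Euler class in Witt theory $\mr{KW}$ of every $V\in\cS_D$ is non-zero. Thus the localization of $\mr{KW}^\bullet(\mc BG)$ is non-zero.
\item If $-1\notin\Gamma$, then $\un_\eta$ is negligible on $\mc BG$. Thus $\mr A^\BM_G(P,\xi)_{\cS_D}=0$ for every $\eta$-periodic $\mr A$, every $P$ and every $\xi$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Suppose that $e(V)=0$. Replacing $V$ by $(V\oplus V^\vee)^{\oplus2}$, we may assume that $V$ has trivial determinant and rank divisible by $4$. Choose an open subset $U$ of a representation $W$ such that $U\to U/G$ is a torsor over a smooth quasi-projective scheme. The codimension of $W\setminus U$ can be made arbitrarily large \cite{To}.

On $U/G$, the spectrum $\mr{KW}$ represents Balmer's Witt groups, and $e(V)$ is the class of the self-dual Koszul complex $\bigoplus_i\bigwedge^iV^\vee[i]$ \cite{PW,An16}. A complex with zero Witt class has $K_0$-class of the form $x+x^\vee$. So
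\[
\sum_i(-1)^i\big[\textstyle\bigwedge^iV^\vee\big]=x+x^\vee\quad\text{in }K_0(U/G).
\]
By homotopy invariance and localization, $K_0(U_{k^s}/D_{k^s})=\Z[\Lambda]/\mf a$ for a $\Gamma$-stable ideal $\mf a$. The image of $x$ in this ring is invariant under $G(k^s)$ and under the Galois group, hence under $-1\in\Gamma$. But $-1$ acts as duality. So $x+x^\vee$ maps to $2x$, and
\begin{equation}\label{eq:product}
\prod_\chi(1-\chi^{-1})\in(2)+\mf a,
\end{equation}
where $\chi$ runs through the weights of $V$, written multiplicatively.

Fix $n$ and a basis $\chi_1,\dots,\chi_r$ of $\Lambda$. By Jouanolou's trick, there is an affine $k^s$-scheme $Q$ that is a torsor under a vector bundle over $(\pro^{n-1})^r$. It carries the tautological $D$-torsor. If the codimension of $W\setminus U$ exceeds $\dim Q$, a general section of the bundle on $Q$ associated with $W$ avoids $W\setminus U$. This gives a map $Q\to U_{k^s}/D_{k^s}$ compatible with the torsors, and hence $\mf a\subset((\chi_1-1)^n,\dots,(\chi_r-1)^n)$.

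So the product in \eqref{eq:product} lies in every power of the augmentation ideal of the noetherian domain $\mathbb F_2[\Lambda]$, and it is zero there by Krull's theorem. This is impossible, since no weight of $V$ is trivial.
\end{proof}

\begin{proof}[Proof of (2)]
The character lattice is a local system on $\mc BG$ with monodromy group $\Gamma$. For a subgroup $\Delta\subset\Gamma$, let $\mc B_\Delta\to\mc BG$ be the finite \'etale cover with fibre $\Gamma/\Delta$. If $\Delta$ fixes $\chi\in\Lambda$, then $\mc B_\Delta$ has a line bundle whose weight is a positive multiple of $\chi$. Indeed, $\chi$ occurs in some representation of $G$, its weight space is a summand over $\mc B_\Delta$, and we take the determinant of that summand.

Since $-1\notin\Gamma$, every $\gamma\in\Gamma$ with $\gamma^2=1$ fixes a non-zero character. So $\mc B_{\langle\gamma\rangle}$ has a line bundle $L_\gamma$ of non-zero weight. Its pushforward $V_\gamma$ to $\mc BG$ belongs to $\cS_D$.

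\medskip\noindent\emph{Step 1: $\un_\eta[1/2]$ is negligible.}
Let $\gamma^2=1$, let $H$ be a subgroup of odd order of the centraliser $C(\gamma)$, and put $\Delta=\langle\gamma\rangle\times H$. The pushforward of $L_\gamma$ to $\mc B_\Delta$ has odd rank. Lemma \ref{lem:odd}(2) gives $\lambda_{\gamma,H}$ with $a_{V_\gamma}\lambda_{\gamma,H}=0$.

At a point of $\mc BG$ with values in a real closed field, complex conjugation acts through some $\gamma$ with $\gamma^2=1$. The only conjugate of $\gamma$ in $\Delta=\langle\gamma\rangle\times H$ is $\gamma$ itself, so $\gamma$ has $[C(\gamma):\Delta]$ fixed points on $\Gamma/\Delta$. Thus $\lambda_{\gamma,H}$ has signature $2[C(\gamma):\Delta]$ at this point. For any odd prime $\ell$, this number is prime to $\ell$ when $H$ is a Sylow $\ell$-subgroup of $C(\gamma)$.

It follows that the finitely many $\lambda_{\gamma,H}$ generate the unit ideal of $W(K)[1/2]$ at every point $\Spec K\to\mc BG$. The ring $\mr{GW}(K)$ acts on $\un_\eta$ through $W(K)$, so
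\[
\un_\eta[1/2]\otimes\bigotimes_{\gamma,H}\cone(\lambda_{\gamma,H})=0.
\]
Now apply Lemma \ref{lem:negl}(3) repeatedly.

\medskip\noindent\emph{Step 2: $\mr A=\mr{MSL}_\eta$ is negligible.}
It is negligible on each $\mc B_{\langle\gamma\rangle}$ by Lemma \ref{lem:odd}(1), because $L_\gamma$ is a summand of $V_\gamma$ there. So we may assume $n=|\Gamma|>2$. Choose a line bundle on $\mc B_{\{1\}}$ whose weight has trivial stabiliser in $\Gamma$. Its pushforward $V$ to $\mc BG$ has $n$ distinct weights, permuted simply transitively by $\Gamma$.

Let $Y=\mr{Gr}(2,V)$. Then $Y^D$ is the \'etale scheme of unordered pairs of weights. The stabiliser in $\Gamma$ of such a pair has order at most two, so $[Y^D/G]$ is a disjoint union of stacks $\mc B_{\langle\gamma\rangle}$. By Proposition \ref{pr:conc} and Lemma \ref{lem:negl}(1), $\mr A$ is negligible on $Y$. It remains to show that $\mr A$ is a retract of $\pi_*\mr A$, where $\pi:[Y/G]\to\mc BG$. This is a form of Ananyevskiy's splitting principle \cite{An15}.

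Let $S$ be the tautological subbundle and $W=(S^\vee)^{\oplus(n-2)}$. The bundles $W$ and $T_\pi$ have the same rank, and their determinants differ by the square of $\det(V/S)$. Thom classes on stacks \cite[\S2.2]{DA} show that $\Th(E)\otimes\mr A$ depends only on the rank and determinant of $E$. Moreover $\Th(L)\simeq\Th(L^\vee)$ for a line bundle $L$, since $L^\circ\simeq(L^\vee)^\circ$, so the determinant matters only modulo squares. Hence $\Th(W)\otimes\mr A\simeq\pi^!\mr A$, and we can form the composite
\[
\mr A\longrightarrow\pi_*\mr A\xrightarrow{a_W}\pi_*(\Th(W)\otimes\mr A)\simeq\pi_!\pi^!\mr A\longrightarrow\mr A.
\]
We claim that it is invertible. By proper base change we may check this over a field, where $Y=\mr{Gr}(2,n)$. There $W$ has a section whose zero locus is a single reduced rational point $i$. The map $a_W$ is homotopic to the map defined by this section, which by purity factors as
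\[
\mr A\to i_*\mr A\xrightarrow{\sim}i_*i^!(\Th(W)\otimes\mr A)\to\Th(W)\otimes\mr A.
\]
Since $\pi\circ i$ is the identity, the claim follows.

\medskip\noindent\emph{Step 3.}
Connective Witt theory $\mr{kw}$ is a ring spectrum with a unital map from $\mr{MSL}_\eta$. So it is a retract of $\mr{MSL}_\eta\otimes\mr{kw}$, and is negligible by Step 2. The main theorem of Bachmann and Hopkins \cite{BHop} provides a fibre sequence
\[
(\un_\eta)_{(2)}\to\mr{kw}_{(2)}\to\Sigma^4\mr{kw}_{(2)}
\]
over any field of characteristic different from $2$. Hence $(\un_\eta)_{(2)}$ is negligible. Finally, $\un_\eta$ is the fibre of $(\un_\eta)_{(2)}\oplus\un_\eta[1/2]\to\un_\eta\otimes\mathbb Q$, so it is negligible by Step 1.
\end{proof}

\begin{exa}
Take $D=G^0$. The condition $-1\in\Gamma$ holds for $N^n$, for $O(2)$, and for the norm-one torus of a quadratic field extension. It holds for the normaliser of a split maximal torus in a split group of type $A_1$, $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$ or $G_2$. It fails for split tori, and for the normaliser of the diagonal torus of $SL_n$ with $n\ge3$. For $SL_4$, every Weyl orbit of non-zero characters has even cardinality, so all members of $\cS_D$ have even rank. Odd rank is therefore not the only obstruction.
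\end{exa}

Unlike the inversion of an even integer, localization at $\cS_T$ loses no torsion in the universal $SL_\eta$-oriented theory.

\begin{co}
The map $\mr{MSL}_\eta^\bullet(\mc BSL_2)\to\mr{MSL}_\eta^\bullet(\mc BN)_{\cS_T}$ is injective.
\end{co}

\begin{proof}
The source is the ring $R[[e]]$ of homogeneous power series \cite{An15} over $R=W(k)[y_2,y_4,\dots]$ \cite[Theorem 8.8]{BHop}. The stack $\mc BN$ is the complement of the conic $[\pro^1/SL_2]$ in $[\pro^2/SL_2]$, and the latter has the cohomology of $\mc BSL_2$ \cite[Lemma 3.10]{DA}. On the conic, $\rho_1$ has a line subbundle. By Lemma \ref{lem:odd}(1) we get $\mr{MSL}_\eta^\bullet(\mc BN)[e^{-1}]=R((e))$.

For $V\in\cS_T$, let $f\in R((e))$ be the Euler class of $V\oplus V^\vee$. It suffices to show that $f$ is not a zero divisor. Let $I\subset W(k)$ be the fundamental ideal. By Theorem \ref{thm:minus}(1) over $\bar k$, where $I$ maps to zero, $f$ has non-zero image in $\mathbb F_2[y_2,y_4,\dots]((e))$. Looking at the lowest non-zero coefficient of this image, we see that $f$ acts injectively on each $(I^j/I^{j+1})[y_2,y_4,\dots]((e))$. We conclude by the Arason--Pfister theorem $\bigcap_jI^j=0$ \cite[Chapter X]{Lam}.
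\end{proof}

\section{The Localisation Formulas}

We work in Setting \ref{setting}. Call $\cS$ \emph{sufficient} if the $G$-stacks $X\setminus Z$ and $\V(\mc I/\mc I^2)^\circ$ are negligible. Points of the second stack are the non-zero normal vectors of Theorem \ref{ithm:N}.

\subsection{Atiyah--Bott Localization}

\begin{pr}\label{pr:AB}
The set $\cS_D$ is sufficient. If $\cS$ is sufficient, then for every $\mr A\in\SH(k)$ and every twist $\xi$ on $X$, the map $\iota_*:\mr A^\BM_G(Z,\xi)_\cS\to\mr A^\BM_G(X,\xi)_\cS$ is an isomorphism.
\end{pr}

\begin{proof}
The first claim follows from Lemma \ref{lem:fixed}(1) and Proposition \ref{pr:conc}. For the second, the cone of $\iota_*\omega_Z\to\omega_X$ is a pushforward from $X\setminus Z$, hence negligible.
\end{proof}

\subsection{The Virtual Euler Class}

Fix a sufficient $\cS$ and a perfect obstruction theory $\mc E\to\LL_X$. Let $\pi_{\mf f}:\mf E^{\mf f}\to Z$ and $\pi_{\mf m}:\mf E^{\mf m}\to Z$ be the vector bundle stacks of $\mc E^{\mf f}$ and $\mc E^{\mf m}$, so that $\mf E|_Z=\mf E^{\mf f}\times_Z\mf E^{\mf m}$.

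\begin{lemma}\label{lem:section}
The zero section $z:Z\to\mf E^{\mf m}$ and all its base changes are $\cS$-proper.
\end{lemma}

\begin{proof}
The tautological map on $\mf E^{\mf m}$ gives a triangle
\[
\mc O\xrightarrow{s}\mc F^\bullet\longrightarrow\pi_{\mf m}^*\mc E^{\mf m}\longrightarrow\mc O[1].
\]
A lift along $z$ of a map $S\to\mf E^{\mf m}$ is a null-homotopy of the last arrow over $S$, that is, a retraction $\mc F_S^\bullet\to\mc O_S$ of $s$. Since $\mc F^\bullet$ lies in degrees $\le0$, this is the same as a map $\mc F_S\to\mc O_S$ sending $s$ to $1$, where $\mc F=h^0(\mc F^\bullet)$. So $Z=\Spec(\Sym\mc F/(s-1))$ over $\mf E^{\mf m}$.

Here $\mc Q=\mc F/\mc Os=\pi_{\mf m}^*h^0(\mc E^{\mf m})$. By Lemma \ref{lem:fixed}(2), $\V(\mc Q)^\circ$ maps to $\V(\mc I/\mc I^2)^\circ$, so it is negligible. Apply Proposition \ref{pr:proper}.
\end{proof}

\begin{defn}
For $\alpha\in\mr A^\BM_G(Z,\xi)_\cS$, define $\alpha\cap e(-N^\vir)\in\mr A^\BM_G(Z,\xi+N^\vir)_\cS$ by
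\[
\pi_{\mf m}^!\big(\alpha\cap e(-N^\vir)\big)=z_*\alpha.
\]
\end{defn}

This is formula \eqref{eq:zero}, read for a vector bundle stack. A related definition in oriented theories, using the zero section of a derived vector bundle, is given in \cite[\S1]{AKLPR}.

\begin{pr}\label{pr:euler}
Suppose that $N^\vir=[N_0\xrightarrow{d}N_1]$, with $N_0^\circ$ negligible. Then $\cap\,e(N_0)$ is bijective on the localised groups of $Z$, and
\[
\alpha\cap e(-N^\vir)=\alpha\cap e(N_0)^{-1}\cap e(N_1).
\]
For $\cS=\cS_D$, the moving part of any global resolution of $T^\vir_X|_Z$ satisfies the hypothesis.
\end{pr}

\begin{proof}
Bijectivity follows from Lemma \ref{lem:negl}(2) and (4). Let $\pi_i$ and $z_i$ be the projection and the zero section of $N_i$, and put $\beta=\alpha\cap e(N_0)^{-1}$. The base change of $z$ along the smooth map $r:N_1\to\mf E^{\mf m}=[N_1/N_0]$ is $d$. By \eqref{eq:zero},
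\[
\pi_1^!\big(\alpha\cap e(-N^\vir)\big)=r^!z_*\alpha=d_*\pi_0^!\alpha=d_*z_{0*}\beta=z_{1*}\beta=\pi_1^!\big(\beta\cap e(N_1)\big).
\]
The last claim follows from Lemma \ref{lem:fixed}(1) and Proposition \ref{pr:conc}.
\end{proof}

\subsection{Virtual Localization Formula}

We first localize the intrinsic normal cone. This step does not involve the obstruction theory.

\begin{pr}\label{pr:cone}
Let $\cS$ be sufficient and $\mr A$ a ring spectrum. The natural map $f_0:\mf C_Z\to\mf C_X$ is $\cS$-proper, and $[\mf C_X]=f_{0*}[\mf C_Z]$ in $\mr A^\BM_G(\mf C_X,0)_\cS$.
\end{pr}

\begin{proof}
Let $f:\mc M_Z\to\mc M_X$ be the natural map, and let $\mc J\subset\mc O_{\mc M_X}$ be the ideal of the closed substack $\mf C_X\times_XZ$. It contains $t$. If $S$ is flat over $\A^1$, a map $S\to\mc M_X$ lifts to $\mc M_Z$ exactly when $S_0\to X$ factors through $Z$, that is, when $\mc J\mc O_S=t\mc O_S$. The lift is then unique. This is the universal property of the affine blow-up, which is also flat over $\A^1$. So
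\[
\mc M_Z=\Spec\mc O_{\mc M_X}[\mc J/t].
\]
Thus $\mc M_Z$ is closed in $\Spec(\Sym\mc J/(s-1))$, where $s$ is $t$ regarded as a section of $\mc J$.

The sheaf $\mc Q=\mc J/t\mc O_{\mc M_X}$ is the ideal $\mc I\mc O_{\mf C_X}$. It is killed by $t$ and is a quotient of the pullback of $\mc I$ to $\mf C_X$. So $\V(\mc Q)^\circ$ lies over $\mf C_X$ and maps to $\V(\mc I)^\circ$. The part of $\V(\mc I)^\circ$ over $Z$ is $\V(\mc I/\mc I^2)^\circ$, and the rest maps to $X\setminus Z$. Both are negligible. By Proposition \ref{pr:proper}, $f$ is $\cS$-proper.

Over $\Gm$ the map $f$ is the identity. Apply Lemma \ref{lem:boundary} to the class $\{t\}$.
\end{proof}

\begin{thm}[Virtual Localization Formula]\label{thm:VLF}
In Setting \ref{setting}, let $\mc E\to\LL_X$ be a $G$-linearised perfect obstruction theory and $\mr A\in\SH(k)$ any ring spectrum. Let $\cS$ be sufficient, for instance $\cS=\cS_D$. Then
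\[
[X]^\vir=\iota_*\left([Z]^\vir\cap e(-N^\vir)\right)\quad\text{in}\quad\mr A^\BM_G(X,T_X^\vir)_\cS.
\]
\end{thm}

\begin{proof}
Let $\iota':\mf E|_Z\hookrightarrow\mf E$ be the inclusion and $r:\mf E|_Z\to\mf E^{\mf m}$ the projection, which is smooth. The base change of $z$ along $r$ is the map $g=(\mr{id},0):\mf E^{\mf f}\to\mf E|_Z$. It is $\cS$-proper by Lemma \ref{lem:section}.

Since $\LL_Z$ is fixed, the composite $\iota^*\mc E\to\iota^*\LL_X\to\LL_Z$ is the projection to $\mc E^{\mf f}$ followed by the obstruction theory of $Z$. The embedding of the intrinsic normal cone in the intrinsic normal sheaf is functorial, so
\[
c_X\circ f_0\simeq\iota'\circ g\circ c_Z:\mf C_Z\longrightarrow\mf E.
\]
Proposition \ref{pr:cone} now gives
\begin{align*}
\pi^![X]^\vir&=c_{X*}f_{0*}[\mf C_Z]=\iota'_*g_*c_{Z*}[\mf C_Z]\\
&=\iota'_*g_*\pi_{\mf f}^![Z]^\vir=\iota'_*r^!z_*[Z]^\vir\\
&=\iota'_*r^!\pi_{\mf m}^!\big([Z]^\vir\cap e(-N^\vir)\big)=\pi^!\iota_*\big([Z]^\vir\cap e(-N^\vir)\big).
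\end{align*}
The fourth and sixth equalities are smooth base change. Since $\pi^!$ is bijective, the formula follows.
\end{proof}

We finally take $G=N$. Let $D=T$, or, if $X$ is an algebraic space, let $D$ be any closed subgroup of $T$. Put
\[
U=(X\setminus Z)\amalg\V(\mc I/\mc I^2)^\circ.
\]
For a geometric point $x$ of $U$ we have $N_x\cap T=\mu_{m(x)}$ for some $m(x)\ge1$. These integers are bounded, because the inertia of $[U/T]$ is quasi-finite. Let $M$ be the product of the primes that divide some $m(x)$.

\begin{thm}[Virtual Localization for $N$]\label{thm:N}
Let $\mr A\in\SH(k)$ be any ring spectrum in which $M$ is invertible. Then $\iota_*:\mr A^\BM_N(Z,\xi)[e^{-1}]\to\mr A^\BM_N(X,\xi)[e^{-1}]$ is an isomorphism for every twist $\xi$. For every $N$-linearised perfect obstruction theory,
\[
[X]^\vir=\iota_*\left([Z]^\vir\cap e(-N^\vir)\right)\quad\text{in}\quad\mr A^\BM_N(X,T^\vir_X)[e^{-1}].
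\]
If $D=\mu_p$ with $p$ prime, then $M$ is prime to $p$.
\end{thm}

\begin{proof}
Let $\cS$ consist of the direct sums of representations $\rho_m$ with $m$ dividing a power of $M$. Let $x$ be a geometric point of $U$ and $m=m(x)$. The group $\mu_m$ acts trivially on $\rho_m$. The quotient $N_x/\mu_m$ is either trivial, or of order two and exchanging the two weight lines. In both cases $\rho_m$ has a non-zero $N_x$-invariant vector. So $\cS$ is sufficient by Proposition \ref{pr:conc}.

By Lemma \ref{lem:key}, localization at $\cS$ agrees with localization at $e$. Now apply Proposition \ref{pr:AB} and Theorem \ref{thm:VLF}. The last claim holds because $D$ fixes no point of $U$.
\end{proof}

\begin{pr}\label{pr:sharp}
Let $X$ be an algebraic space and $D=T$. A prime $p$ divides $M$ if and only if the closed subspaces $X^{\mu_p}$ and $X^T$ differ. If $X$ is smooth and $p$ divides $M$, then for $\mr A=H\Z/p$ the fundamental class of $X$ is not in the image of $\iota_*$ after inverting $e$. Since all other primes are invertible in $H\Z/p$, the prime $p$ cannot be omitted from $M$.
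\end{pr}

\begin{proof}
The conormal sheaf of $X^T$ in $X^{\mu_p}$ is the $\mu_p$-fixed part of $\mc I/\mc I^2$. So the two subspaces agree if and only if they have the same points and this fixed part is zero. This says that $\mu_p$ fixes no point of $U$.

Let $X$ be smooth and let $p$ divide $M$. Then $X^{\mu_p}$ is smooth, hence reduced, so it has a geometric point outside $X^T$. This point gives a map $\mc B\mu_{p}\to[(X\setminus X^T)/N]$ over an extension of $k$. If the fundamental class came from $X^T$ after inverting $e$, a power of $e$ would vanish on $X\setminus X^T$. But $e$ restricts to $-x^2$ in $\mr{CH}^*(\mc B\mu_p)/p=\mathbb F_p[x]$, which is not nilpotent.
\end{proof}

\begin{rmk}
Suppose that $\mr A$ is $\eta$-periodic. A pair of connected components of $X^T$ exchanged by $N/T$ maps to $N/T$, where $\rho_1$ is a sum of line bundles. By Lemma \ref{lem:odd}(1), such a pair contributes zero. So for $SL$-oriented $\mr A$ and a strict action, Theorem \ref{thm:N} becomes the formula of \cite[Theorem 4.33]{DA} once the weights of a global resolution are inverted, by Remark \ref{rmk:compare} and Proposition \ref{pr:euler}.

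Proposition \ref{pr:sharp} concerns all spectra at once; for a particular spectrum a smaller integer may suffice. For stacks with non-trivial stabilisers, our formulas are identities of Borel--Moore classes, and we do not construct a degree map to $\mr A^\bullet(\mc BG)$.
\end{rmk}

\end{document}
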